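# The two-coloring number beyond the plane, and sharp bounds on strong coloring numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dvořák, Kabela and Kaiser proved that planar graphs have two-coloring number at most 8. We prove the same bound for projective-planar graphs and show that it fails on every other surface except the sphere. We then bound the strong $r$-coloring number of an arbitrary graph by the density of its shallow minors, with the optimal exponent $2r/(r+1)$. Consequently, the largest two-coloring number in Euler genus $g$ is $\Theta(g^{2/3})$, and for $K_t$-minor-free graphs it is $t^{4/3+o(1)}$. The previous upper bounds were $O(g)$ and $O(t^2)$. The method also shows that classes with polynomial expansion have polynomial strong coloring numbers, answering a question of Joret and Wood.

## 1. Introduction

Fix a linear ordering of the vertices of a graph $G$. A vertex $v$ *$r$-reaches* an earlier vertex $u$ if some $v$–$u$ path of length at most $r$ has all its internal vertices later than $v$. The *strong $r$-coloring number* $\mathrm{col}_r(G)$ is the least $k$ such that, in some ordering, every vertex $r$-reaches fewer than $k$ vertices. The *two-coloring number* is $\mathrm{col}_2(G)$.

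A *depth-$r$ minor* of $G$ is a simple graph obtained from a subgraph of $G$ by contracting disjoint connected subgraphs of radius at most $r$. Let $\nabla_r(G)$ be the maximum of $|E(H)|/|V(H)|$ over all such minors $H$. If $G$ has an edge, then $\nabla_r(G)\ge 1/2$. A class has *polynomial expansion* if $\nabla_r$ is bounded on it by a polynomial in $r$.

### Previous results

* **Planar graphs.** Dvořák, Kabela and Kaiser [2] proved $\mathrm{col}_2\le 8$, improving the bound 9 of [8]. The value 8 is attained [9].
* **Surfaces.** Van den Heuvel, Ossona de Mendez, Quiroz, Rabinovich and Siebertz [6] proved $\mathrm{col}_r\le(4g+5)r+2g+1$ in genus $g$, so $\mathrm{col}_2\le 10g+11$. A bound linear in the Euler genus appears in [7].
* **Excluded minors.** $K_t$-minor-free graphs satisfy $\mathrm{col}_r\le\binom{t-1}{2}(2r+1)$ for $t\ge4$ [6].
* **General graphs.** Zhu [14] and Grohe et al. [5] bounded $\mathrm{col}_r$ by polynomials in the shallow minor density whose degrees grow with $r$. Joret and Wood asked whether polynomial expansion implies that $\mathrm{col}_r$ is polynomial in $r$; see [3] and the recent discussion in [1]. The converse implication is known [3].

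### New results

**Theorem 1.** Every graph embeddable in the projective plane has $\mathrm{col}_2\le 8$. Every closed surface other than the sphere and the projective plane admits a graph with $\mathrm{col}_2\ge 9$.

This contains the main theorem of [2], and the proof does not assume that theorem. The next result gives the correct order of magnitude for all other surfaces.

**Theorem 2.** For each $r\ge2$ there is a constant $A_r$ such that every graph $G$ with an edge satisfies
$$\mathrm{col}_r(G)\le A_r\,\nabla_{4r^2}(G)^{2r/(r+1)}.$$
The exponent is optimal, even if minors of unrestricted depth are allowed.

**Corollary 3.** Fix $r\ge2$.

1. The maximum of $\mathrm{col}_r$ over graphs of Euler genus at most $g$ is $\Theta_r(g^{r/(r+1)})$.
2. Its maximum over $K_t$-minor-free graphs is $\Omega_r(t^{2r/(r+1)})$ and $O_r\big((t\sqrt{\log t})^{2r/(r+1)}\big)$.

The acyclic chromatic number is at most $\mathrm{col}_2$ [10]. Hence $K_t$-minor-free graphs have acyclic chromatic number $O(t^{4/3}\log^{2/3}t)$, improving the bound $O(t^2)$ of [6].

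Corollary 3 concerns fixed $r$; for fixed $g$ or $t$ and large $r$, the bounds in [6] remain better. For general graphs we can also control the dependence on $r$.

**Theorem 4.** There is an absolute constant $A$ such that, for every $r\ge1$ and every graph $G$ with an edge,
$$\mathrm{col}_r(G)\le A\,r^6\,\nabla_r(G)^2 .$$
In particular, the question of Joret and Wood has a positive answer.

Section 2 takes from [2] the auxiliary set $C$, the reductions (slightly generalized) and the initial charges. Its discharging rule and the analysis of clusters are new. The remaining sections are independent of Section 2. Their main new ingredient is Lemma 6, which produces either a good ordering or a dense system of short paths. Our conversion of such systems into minors uses the idea of growing branch sets around random centers, as in Kühn and Osthus [12].

## 2. The projective plane

In this section loops and parallel edges are allowed. Let $C\subseteq V(G)$ and order $V(G)\setminus C$. A vertex $v$ *sees* an earlier vertex $u$ if they are adjacent, or if they have a common neighbor that lies in $C$ or is later than $v$. The ordering is *good* if every vertex sees at most 7 vertices.

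**Proposition 5.** Suppose $G$ embeds in the projective plane and each vertex of $C$ has at most four neighbors outside $C$. Then $V(G)\setminus C$ has a good ordering.

The case $C=\emptyset$ is the upper bound in Theorem 1. To prove the proposition, take a counterexample with $|V(G)\setminus C|$ minimum. This number is at least 9.

### 2.1 Normalization

The following operations preserve $V(G)\setminus C$, and a good ordering of the resulting pair is good for the original pair.

Delete all edges inside $C$ and all duplicate edges incident with $C$. For each $z\in C$ of degree at most three, join its neighbors pairwise by edges drawn along the edges at $z$, and delete $z$. For each $z\in C$ of degree four, join consecutive neighbors in the same way, so that $z$ is surrounded by four triangular faces. Call these *$C$-faces*. No other face is incident with $C$.

Add edges in the other faces until all faces are discs. Remove faces of length one or two by deleting loops and duplicate edges. Finally, triangulate the longer faces. Now every face is a disc bounded by a closed walk of length three, and each vertex of $C$ has degree four, with four distinct neighbors outside $C$.

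For $v\notin C$, let $a(v)$ count the edges from $v$ to $V(G)\setminus C$, with loops counted twice. Let $b(v)$ count the edges from $v$ to $C$. The *type* of $v$ is $(a(v),b(v))$. Edges to $C$ are not consecutive around $v$. Thus $b(v)\le a(v)$, and exactly $a(v)-b(v)$ corners at $v$ lie outside $C$-faces.

Let $N(v)$ be the set of neighbors of $v$ outside $C\cup\{v\}$. Each neighbor of $v$ in $C$ has at most one neighbor outside $N(v)\cup\{v\}$.

### 2.2 Two reductions

**(R1)** *No vertex $v\notin C$ satisfies both $|N(v)|\le4$ and $|N(v)|+b(v)\le7$.*

Otherwise, take a good ordering for $(G,C\cup\{v\})$ and append $v$. The other vertices see the same sets as before, and $v$ sees at most $|N(v)|+b(v)$ vertices.

Consequently, every vertex outside $C$ has type $(4,4)$ or has $a(v)\ge5$.

**(R2)** *There is no path $v_1\dots v_m$ in $G-C$ with $m\ge2$ such that:*

* *nonconsecutive vertices are nonadjacent;*
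* *$a(v_1)=5$ and $b(v_1)\le2$;*
* *$v_2,\dots,v_{m-1}$ have type $(6,0)$;*
* *$|N(v_m)|\le5$ and $b(v_m)\le1$.*

Suppose such a path exists. Each of its vertices has at most four neighbors outside $C'=C\cup\{v_1,\dots,v_m\}$. Take a good ordering for $(G,C')$ and append $v_m,\dots,v_1$, in this order. Only the new vertices need checking, and $v_1$ sees at most 7 vertices.

For $i\ge2$, the only later neighbor of $v_i$ is $v_{i-1}$. Directly or through $C$, the vertex $v_i$ sees at most $|N(v_i)|-1+b(v_i)\le5$ vertices. We show that $v_{i-1}$ contributes at most two more.

If $i\ge3$, consider the six edge-ends at $v_{i-1}$. One leads to $v_i$, and the two beside it lead into $N(v_i)\cup\{v_i\}$. A fourth leads to the later vertex $v_{i-2}\notin N(v_i)$. Only two remain.

If $i=2$, consider the five edge-ends at $v_1$ that lead outside $C$. One leads to $v_2$. The nearest one on each side leads into $N(v_2)\cup\{v_2\}$, or to a vertex sharing a neighbor in $C$ with $v_2$. Again only two remain. The ordering is therefore good, which proves (R2).

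### 2.3 Discharging

Give each vertex of type $(a,b)$ the charge $10a+5b-60$. Vertices of $C$ get no charge. Since $\sum_v b(v)=4|C|$, Euler's formula shows that the total charge is
$$10\sum_{v\in V(G)}(\deg v-6)=-60 .$$
Only types $(5,0)$ and $(5,1)$ have negative charge. Types $(4,4)$, $(5,2)$ and $(6,0)$ have charge zero. Call the remaining vertices outside $C$ *positive*.

The *cluster* $X$ of a negative vertex $v$ consists of all vertices reachable from $v$ by a path whose vertices other than $v$ have type $(6,0)$. Its initial charge is $-10+5b(v)$. Clusters have three properties.

1. *No vertex of $X$ is incident with a loop or parallel edges.* For $v$ this follows from (R1). For another $x\in X$, apply (R2) to a shortest $v$–$x$ path in $G[X]$.
2. *Every neighbor $u$ of $X$ outside $X\cup C$ is positive.* By definition, $u$ does not have type $(6,0)$. It does not have type $(4,4)$, since every neighbor outside $C$ of such a vertex has $b\ge2$. If $a(u)=5$ and $b(u)\le2$, a shortest $u$–$v$ path in $G[X\cup\{u\}]$ contradicts (R2).
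3. *Distinct clusters are disjoint and nonadjacent.* Otherwise the negative vertex of one is adjacent to the other, contradicting property 2.

We use a single rule.

> For each of its corners outside the $C$-faces, a positive vertex sends 1 to the cluster incident with that face, if there is one.

A positive vertex retains at least $9a+6b-60$. This is nonnegative, since $a\ge7$, or $a=6$ and $b\ge1$, or $a=5$ and $b\ge3$.

Fix the cluster $X$ of $v$, and let $t_i$ be the number of faces with exactly $i$ corners in $X$. There are $2b(v)$ $C$-faces incident with $X$, each with one corner in $X$. Thus $X$ receives $2t_1+t_2-4b(v)$, and its final charge is nonnegative whenever
$$2t_1+t_2\ge10. \tag{1}$$

In each face with one or two corners in $X$, join the midpoints of the two sides leaving $X$ by an arc. These arcs form disjoint simple closed curves. They bound a compact connected subsurface $\Sigma_X$, which deformation retracts onto the union of $G[X]$ and the faces with all corners in $X$. Give an arc weight 2 if its face has one corner in $X$, and weight 1 otherwise. The total weight is $2t_1+t_2$.

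*Every boundary curve has weight at least 5.* Follow a curve and consider the edges it crosses. Their end outside $X$ changes precisely at arcs of weight 2, by property 1. If there is no such arc, the curve encircles a vertex all of whose neighbors are in $X$. That vertex is not in $C$, because only $v$ in $X$ can have a neighbor in $C$. It is therefore positive with $b=0$, and the curve has weight at least 7. Otherwise there are at least two arcs of weight 2. These two cannot form the whole curve, since it would then encircle a vertex of $X$ of degree two. This proves the claim.

Hence (1) holds if $\Sigma_X$ has at least two boundary curves. Next, counting corners and sides gives
$$6|X|-1+b(v)=t_1+2t_2+3t_3,\qquad 2|E(G[X])|=t_2+3t_3 .$$
Since $\chi(\Sigma_X)=|X|-|E(G[X])|+t_3$, we obtain
$$t_1-t_2=6\chi(\Sigma_X)-1+b(v).$$
If $\Sigma_X$ is a disc, then $t_1\ge5$, so (1) holds again.

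In every remaining case, $\Sigma_X$ is a Möbius band or the whole projective plane, and so contains a one-sided curve. The subsurfaces of distinct clusters are disjoint, while any two one-sided curves in the projective plane meet. Thus at most one cluster ends with negative charge. The total charge is then at least $-10$, a contradiction. This proves Proposition 5. ∎

### 2.4 Other surfaces

Every closed surface other than the sphere and the projective plane has a torus or a Klein bottle as a connected summand. It therefore contains a finite 6-regular quotient of the triangular lattice whose balls of radius two agree with those of the lattice.

Order the vertices of this graph, and let $v$ be the latest vertex that has a later neighbor. The vertices after $v$ form an independent set. Suppose $v$ has $j\ge1$ later neighbors. Each has three neighbors at distance two from $v$, all earlier than $v$. These triples are disjoint because the $j$ neighbors are pairwise nonadjacent. Hence $v$ 2-reaches at least $6-j+3j\ge8$ vertices. This completes the proof of Theorem 1. ∎

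## 3. Orderings and path systems

From now on graphs are simple. A directed path runs from its *tail* to its *head*. For positive integers $r$ and $k$, an *$(r,k)$-system* is a set of directed paths in $G$, of lengths between 1 and $r$, such that:

* no two paths have the same ordered pair of ends;
* each vertex is a non-final vertex of at most $k$ paths.

**Lemma 6.** If $\mathrm{col}_r(G)>k$, then there are a nonempty set $S\subseteq V(G)$ and an $(r,k)$-system $\mathcal P$ with all ends in $S$ such that $|\mathcal P|\ge k|S|/(4r)$.

*Proof.* Suppose not. We maintain a level for each vertex, initially 0, and sets $\mathcal P_0,\mathcal P_1,\dots$ of paths, initially empty. A directed path of length between 1 and $r$ is *eligible at level $i$* if:

* its tail has level $i$, its head has level at least $i$, and its internal vertices have level at most $i$;
* no path of $\mathcal P_i$ has the same tail and head.

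While some path $P$ is eligible at some level $i$, add $P$ to $\mathcal P_i$. Then assign level $i+1$ to each non-final vertex of $P$ that is now non-final on exactly $k$ paths of $\mathcal P_i$.

Levels never decrease. A vertex that is non-final on $k$ paths of $\mathcal P_i$ has level greater than $i$, so it is never used in that role in $\mathcal P_i$ again. Thus $\mathcal P_i$ is always an $(r,k)$-system whose ends have level at least $i$.

At any moment, let $n_i$ be the number of vertices of level at least $i$. Every vertex of level exactly $i+1$ is non-final on $k$ paths of $\mathcal P_i$. By our assumption,
$$k(n_{i+1}-n_{i+2})\le r|\mathcal P_i|\le kn_i/4 .$$
So $n_{i+2}\le n_{i+1}/2$ implies $n_{i+1}\le n_i/2$. Since $n_i=0$ for large $i$, downward induction gives $n_{i+1}\le n_i/2$ for every $i$. No level ever exceeds $\log_2|V(G)|$, and therefore the process terminates.

Order the vertices by nonincreasing final level. Suppose a vertex $v$ of level $i$ $r$-reaches $u$. The witnessing path satisfies the first eligibility condition. Since the process has stopped, $\mathcal P_i$ contains a path from $v$ to $u$. But $v$ is the tail of fewer than $k$ paths of $\mathcal P_i$. Hence $\mathrm{col}_r(G)\le k$, a contradiction. ∎

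We also need to control the number of paths ending at one vertex.

**Lemma 7.** If $\mathrm{col}_r(G)>k>160r^2\nabla_r(G)$, then there are $n\ge1$, $\beta\ge1$ and an $(r,k)$-system $\mathcal Q$ such that:

* $|\mathcal Q|\ge kn/(20r)$;
* there are at most $n$ tails and at most $n/\beta$ heads;
* each vertex is the head of at most $\beta k^{5/4}$ paths.

*Proof.* Take $S$ and $\mathcal P$ from Lemma 6. Put $n=|S|$ and $d=\nabla_r(G)\ge1/2$. Note that $|\mathcal P|\le kn$. Divide the paths into classes $0,\dots,4$ according to whether the number of paths ending at their head lies in
$$(0,k^{5/4}],\quad (k^{5/4},k^{3/2}],\quad (k^{3/2},k^{7/4}],\quad (k^{7/4},k^2],\quad (k^2,\infty).$$
Class $j$ has at most $n/k^{j/4}$ heads. Some class $\mathcal Q$ has at least $kn/(20r)$ paths. If it is class $j\le3$, take $\beta=k^{j/4}$.

Suppose it is class 4, and let $Y$ be its set of heads, so $|Y|\le n/k$. Take a maximal family of internally disjoint paths of length at most $2r$ that join distinct pairs of $Y$ and have no internal vertex in $Y$. These pairs form a graph $H$ on $Y$ that is a depth-$r$ minor of $G$. Thus $H$ has at most $d|Y|$ edges, and its cliques have at most $2d+1$ vertices.

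Let $U$ consist of $Y$ and the vertices of this family. At most $k|U|\le(1+2rd)n$ paths of $\mathcal Q$ have a non-final vertex in $U$. Among the other paths, those with a common tail have heads that are pairwise adjacent in $H$, by maximality. Therefore
$$\frac{kn}{20r}\le(1+2rd)n+(2d+1)n\le 8rdn,$$
contrary to $k>160r^2d$. ∎

## 4. Building a dense minor

Let $R$ be a finite simple graph whose vertices are called *pins*. Each pin is located at a vertex of $G$, and adjacent pins have equal or adjacent locations. The edges of $R$ have weights $w(e)\in[0,1]$. Write $w(z)$ for the total weight at a pin $z$, and $w(R)$ for the total weight of all edges.

Let $Y\subseteq V(G)$ be nonempty. For each pin $z$, let $J_z$ be a randomly chosen walk of length at most $\rho$ from the location of $z$ to $Y$, with an arbitrary distribution. Let $\pi_z(c)$ be the probability that $J_z$ ends at $c$.

**Lemma 8.** Suppose that $L\ge1$, $D\ge2$ and numbers $p_c\in(0,1]$, for $c\in Y$, satisfy:

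* **(a)** $\sum_z\Pr[y\text{ occurs in a non-final position of }J_z]\le L$ for every $y\in V(G)$;
* **(b)** $\pi_z(c)\le p_c/D$ for all $z$ and $c$;
* **(c)** $w(z)\le D$ for every $z$, and $\sum_z w(z)\pi_z(c)\le Dp_c$ for every $c$.

Then
$$\nabla_\rho(G)\ge \frac{w(R)}{1536(\rho+1)L\sum_c p_c}.$$

*Proof.* Put $\varepsilon=1/(16(\rho+1)L)$. Make all the following choices independently.

* Declare each $c\in Y$ *active* with probability $\varepsilon p_c$.
* *Select* each pair $(z,c)$ with probability $\pi_z(c)/p_c$. For a selected pair, draw a walk $J_{z,c}$ from the distribution of $J_z$ conditioned on ending at $c$.
* *Retain* each edge $e$ of $R$ with probability $w(e)/12$.

For active $c$, let $B_c$ consist of $c$ and the vertices of all its walks $J_{z,c}$. Process the active vertices in a fixed order $<$ of $Y$. When processing $c$, remove from $B_c$ the other active vertices and all previously constructed branch sets. Let the branch set $M_c$ be the ball of radius $\rho$ around $c$ in the subgraph induced by what remains. Contracting these sets gives a depth-$\rho$ minor $H$ on the active vertices, with
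$$\mathbb E|V(H)|=\varepsilon\sum_c p_c .$$

For an ordered pair $(z,z')$ of adjacent pins and $c<c'$, let $\mathcal E(z,z',c,c')$ be the event that $zz'$ is retained, $c$ and $c'$ are active, and $(z,c)$ and $(z',c')$ are selected. By (b), $\sum_c\pi_z(c)\pi_{z'}(c)\le1/2$. The probabilities of all these events therefore sum to at least $\varepsilon^2w(R)/24$.

Condition on one such event. Call it *spoiled* if either of the following happens.

**(i)** *One of $J_{z,c}$ and $J_{z',c'}$ meets $B_{c''}$ for an active $c''\notin\{c,c'\}$.*

The choices indexed by these $c''$ are independent of the conditioning and of the two walks. By (a), a given vertex lies in such a set with probability at most $\varepsilon(L+1)$. So (i) has probability at most $2(\rho+1)\varepsilon(L+1)\le1/4$.

**(ii)** *The event $\mathcal E(u,u',c,c')$ occurs for some $(u,u')\ne(z,z')$.*

By (b) and (c), pairs with $u=z$ contribute at most $w(z)/(12D)\le1/12$ to this probability. The same bound holds for pairs with $u'=z'$. The pair $(z',z)$ contributes at most $D^{-2}\le1/4$. All other pairs together contribute at most
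$$\sum_u\frac{\pi_u(c)}{p_c}\cdot\frac{w(u)}{12D}\le\frac1{12}.$$
So (ii) has probability at most $1/2$.

The expected number of events that occur and are unspoiled is thus at least $\varepsilon^2w(R)/96$. By (ii), they involve distinct pairs $\{c,c'\}$. We check that each gives an edge $cc'$ of $H$.

If $J_{z,c}$ visits $c'$, its part after the last such visit lies in $M_c$, so $M_c$ is adjacent to $M_{c'}$. Otherwise all of $J_{z,c}$ lies in $M_c$. Now follow $J_{z',c'}$ backwards from $c'$. It stays in $M_{c'}$ until it meets $M_c$. If it meets $M_c$, the two sets are adjacent. If it does not, the locations of $z$ and $z'$ give an edge between them.

Finally, take expectations in $|E(H)|\le\nabla_\rho(G)|V(H)|$. ∎

## 5. Proof of Theorem 4

Let $k=\mathrm{col}_r(G)-1$. We may assume $k>160r^2\nabla_r(G)$ and $k\ge(160r)^4$, since otherwise the bound holds. Take $\mathcal Q$, $n$ and $\beta$ from Lemma 7, and put $\delta=k/(80r)$.

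Repeatedly delete all paths with a given tail if there are fewer than $\delta$ of them, and all paths with a given head if there are fewer than $\beta\delta$ of them. At most $2\delta n<|\mathcal Q|$ paths are deleted. In the remaining system, let $t(x)$ count the paths with tail $x$, and let $h(c)$ count those with head $c$. Every remaining tail and head satisfies
$$\delta\le t(x)\le k,\qquad \beta\delta\le h(c)\le\beta k^{5/4}.$$

Place two pins at each tail $x$, and join them by an edge of weight $t(x)/(\beta k)$. For either pin $z$, let $J_z$ be a uniformly random remaining path with tail $x$. Let $Y$ be the set of heads, and put
$$D=\frac{\delta}{\sqrt k}=\frac{\sqrt k}{80r},\qquad p_c=\frac{2h(c)}{\beta kD}.$$
Since $D\ge2k^{1/4}$, we have $D\ge2$ and $p_c\le1$.

Condition (a) of Lemma 8 holds with $L=2k/\delta=160r$. Paths with the same tail have distinct heads, so $\pi_z(c)\le1/\delta\le p_c/D$. This is (b). For (c), we have $w(z)\le1$ and
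$$\sum_z w(z)\pi_z(c)=\frac{2h(c)}{\beta k}=Dp_c .$$
Moreover, $w(R)/\sum_c p_c=D/2$. Lemma 8 with $\rho=r$ gives $\nabla_r(G)\ge\sqrt k/(10^8r^3)$, which proves the theorem. ∎

## 6. The upper bound in Theorem 2

Fix $r\ge2$. Implicit constants in this section depend only on $r$. Let $k=\mathrm{col}_r(G)-1$. We may assume that $k$ is large in terms of $r$ and that $k>160r^2\nabla_r(G)$. Take $\mathcal Q$, $n$ and $\beta$ from Lemma 7. We must show that
$$\nabla_{4r^2}(G)=\Omega\big(k^{(r+1)/(2r)}\big).$$

### Step 1: Contract internal vertices onto tails

Choose the most common path length $q$, and partition $V(G)$ uniformly at random into $V_0,\dots,V_q$. For some partition, $\Omega(kn)$ paths have the form $v_0\dots v_q$ with $v_i\in V_i$. Keep only these. Let $\ell(z)$ be the number of kept paths containing $z$, so $\ell(z)\le k$ for $z\notin V_q$.

Independently for each $z\in V_1\cup\dots\cup V_{q-1}$ with $\ell(z)>0$, choose a uniformly random kept path through $z$. Make the predecessor of $z$ on that path its parent. This defines a forest of depth less than $r$, rooted at the tails. The *mass* of a tree is the sum of $\ell$ over its vertices.

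Count each vertex as its own ancestor. For $y\in V_j$ and $j\le m<q$, induction on $m$ gives
$$\sum_{z\in V_m}\ell(z)\Pr[y\text{ is an ancestor of }z]=\ell(y). \tag{2}$$
Indeed, $\ell(z)\Pr[u\text{ is the parent of }z]$ is the number of kept paths using the directed edge $uz$.

Fix a vertex of the forest and condition on its chain of ancestors $y_0,\dots,y_i$. A vertex $z$ lies in the same tree exactly when its own chain meets this chain. The event that it first meets it at $y_j$ depends only on choices made outside $\{y_0,\dots,y_i\}$. Its conditional probability is therefore at most the unconditional probability that $y_j$ is an ancestor of $z$. Summing (2) over $j$ and $m$, we see that the expected mass of the tree is at most $r^2k$.

Put $K=2r^3k$. By Markov's inequality, with probability at least $1/2$ a given path has all its non-final vertices in trees of mass at most $K$. Fix a forest for which at least half of the paths have this property, and discard the other paths.

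Contract each tree onto its root, obtaining a graph $G'$. Each remaining path becomes a walk, which we shorten to a path with the same ends. We now have $M=\Omega(kn)$ paths in $G'$, with distinct ordered pairs of ends. All their non-final vertices belong to the set $X$ of roots, and no head belongs to $X$. Also $|X|\le n$, and each vertex of $X$ lies on at most $K$ paths.

### Step 2: Clean the system

Put $\delta=M/(6n)=\Theta(k)$. Repeatedly delete:

* all paths through a vertex of $X$, if there are fewer than $\delta$;
* all paths with a given tail, if there are fewer than $\delta$;
* all paths with a given head, if there are fewer than $\beta\delta$.

At most $3\delta n=M/2$ paths are deleted. Let $\mathcal R$ be the remaining system and $Y$ its set of heads. Let $\lambda(z)$ count the paths of $\mathcal R$ containing $z$. Every nonzero $\lambda(z)$ is at least $\delta$, and
$$\beta\delta\le\lambda(c)\le\beta k^{5/4}\qquad(c\in Y).$$

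### Step 3: Find many lightly used edges

Let $s=\gamma k^{1/r}$, where $\gamma=\gamma(r)>0$ is sufficiently small. In particular, $rs^r\le\delta/2$. As $k$ is large, $s\ge1$.

Let $\mu(e)$ count the paths of $\mathcal R$ using an edge $e$ of $G'$. Call $e$ *light* if $0<\mu(e)\le2K/s$, and *heavy* if $\mu(e)>2K/s$. The sum of $\mu$ over the edges at a vertex of $X$ is at most $2K$, so at most $s$ of these edges are heavy.

Hence at most $s+\dots+s^r\le\delta/2$ paths with a given tail use only heavy edges. Every tail starts at least $\delta$ paths, so
$$\sum_{e\text{ light}}\mu(e)\ge|\mathcal R|/2. \tag{3}$$

### Step 4: Apply Lemma 8 in $G'$

Take the vertices with $\lambda(z)>0$ as pins, and the light edges as the edges of $R$. Put
$$\theta=\frac{s}{2\beta K},\qquad w(e)=\theta\mu(e),\qquad D=\delta\sqrt{s/K},\qquad p_c=\frac{2(r+1)\theta\lambda(c)}{D}.$$
Then $w(e)\le1$, and
$$p_c\le\frac{(r+1)\sqrt s\,k^{5/4}}{\delta\sqrt K}=O\big(\sqrt\gamma\;k^{1/(2r)-1/4}\big).$$
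The implicit constant here does not depend on $\gamma$. Since $r\ge2$, a sufficiently small $\gamma$ ensures $p_c\le1$. With $\gamma$ fixed, $D=\Theta(k^{(r+1)/(2r)})$, so $D\ge\max\{2,s\}$ for large $k$.

To define $J_z$, choose a uniformly random path $P\in\mathcal R$ containing $z$, and follow it backwards from $z$ to its tail. Then follow a uniformly random path $P'\in\mathcal R$ with that tail. The walk has length at most $2r$.

*Condition (a).* Summed over all pins, the probability of choosing a particular path as $P$ is at most $(r+1)/\delta$. Averaging over paths with the same tail gives the same bound for $P'$. A vertex of $X$ lies on at most $K$ paths, and a head can be non-final only in its own walk. So (a) holds with $L=1+2(r+1)K/\delta=O(1)$.

*Condition (b).* We have $\pi_z(c)\le1/\delta$, whereas
$$\frac{p_c}{D}\ge\frac{2(r+1)\theta\beta\delta}{D^2}=\frac{r+1}{\delta}.$$

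*Condition (c).* We have $w(z)\le2\theta\lambda(z)$. This is at most $s\le D$ for $z\in X$, and at most $Dp_z\le D$ for $z\in Y$. Let $t(x)$ count the paths of $\mathcal R$ with tail $x$. Since a path has at most $r+1$ vertices,
$$\sum_z\lambda(z)\pi_z(c)\le(r+1)\sum_{\text{tails }x}t(x)\,\frac{\mathbf 1[\mathcal R\text{ has a path from }x\text{ to }c]}{t(x)}=(r+1)\lambda(c).$$
Multiplying by $2\theta$ gives the second part of (c).

By (3), $w(R)\ge\theta|\mathcal R|/2$, while $\sum_cp_c=2(r+1)\theta|\mathcal R|/D$. Lemma 8 therefore gives $\nabla_{2r}(G')=\Omega(D)$.

Undoing the contractions turns a branch set of radius $2r$ in $G'$ into one of radius at most $2r(2r-1)+r-1\le4r^2$ in $G$. Hence $\nabla_{4r^2}(G)=\Omega(k^{(r+1)/(2r)})$, as required. ∎

## 7. Sharpness

We use a special case of the lexicographic Ramsey theorem of Fishburn and Graham [4].

> For each $r$ there is $N$ such that every linear ordering of $[N]^r$ has a subarray $S_1\times\dots\times S_r$, with all $|S_i|=2$, on which the ordering is lexicographic after permuting the coordinates and suitably identifying each $S_i$ with $\{0,1\}$.

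**Lemma 9.** For fixed $r\ge2$ and every sufficiently large $m$, some connected graph with at most $m$ edges has $\mathrm{col}_r=\Omega_r(m^{r/(r+1)})$.

*Proof.* Let $q\ge N$, and join two points of $[q]^r$ when they differ in exactly one coordinate. This graph has fewer than $rq^{r+1}$ edges. Fix any ordering of its vertices.

In a lexicographically ordered copy of $\{0,1\}^r$, start at $v=(1,0,\dots,0)$. Change coordinates $2,\dots,r$ to 1, one at a time, and then change the first coordinate to 0. The internal vertices of this path are later than $v$, and its head is earlier. So $v$ $r$-reaches a vertex that differs from it in every coordinate.

Thus every product of $r$ subsets of $[q]$ of size $N$ contains such a reaching pair. A fixed pair differing in every coordinate lies in a fraction $\big(N(N-1)/(q(q-1))\big)^r$ of these products. There are therefore at least $(q(q-1))^r/N^{2r}$ reaching pairs, and some vertex $r$-reaches at least $(q-1)^r/N^{2r}$ vertices. Take $q=\lfloor(m/r)^{1/(r+1)}\rfloor$. ∎

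A minor with $v$ vertices of a graph with at most $m$ edges has at most $\min\{m,v^2\}\le v\sqrt m$ edges. Lemma 9 therefore shows that the exponent in Theorem 2 is optimal, even for minors of unrestricted depth.

**Proof of Corollary 3.** A connected graph with at most $m$ edges has Euler genus at most $m$, and has no $K_t$ minor if $m<\binom t2$. Both lower bounds follow from Lemma 9.

A minor with $v$ vertices of a graph of Euler genus at most $g$ has at most $\min\{3v+3g,v^2\}$ edges. Its density is therefore $O(\sqrt g)$ for $g\ge1$. By Kostochka [11] and Thomason [13], $K_t$-minor-free graphs have density $O(t\sqrt{\log t})$. Both upper bounds follow from Theorem 2. ∎
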